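# Supersymmetric twist fields and the rigidity of matrix string interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the supersymmetric operators of the orbifold $\mathbb R^{8N}/S_N$ that carry no transverse momentum, for every $N$, in every sector and at every dimension. Dijkgraaf and Motl proposed that each $\mathbb Z_w$ sector contains a supersymmetric twist field of dimension $w+1$, which would survive the large $N$ limit. We show that there is none for $w\ge3$. The smallest dimension is exactly $w+8$ for even $w$ and $w+8-1/w$ for odd $w$. The only twisted scalars of dimension below ten are the Dijkgraaf–Verlinde–Verlinde vertex and one operator of dimension nine. It follows that the $\mathbb Z_w$ contact terms of order $g_s^{w-1}$ have no free coefficients. Given the usual locality of Ward identities, they also exist for every $w$. We determine the $\mathbb Z_3$ contact term directly and find that it has neither a logarithmic nor a finite part.

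## 1. Introduction

Type IIA string theory in the light-cone gauge is believed to be the large $N$ limit of two-dimensional $U(N)$ Yang–Mills theory with sixteen supercharges [1–3]. At long distances the gauge theory flows to the supersymmetric orbifold $\mathbb R^{8N}/S_N$, which describes free strings. The interactions are the irrelevant operators along which the flow approaches this fixed point. The leading one is the $\mathbb Z_2$ twist field of Dijkgraaf, Verlinde and Verlinde (DVV) [3],

$$\mathcal O=V\tilde V,\qquad V=\tau^i\Sigma^i,\qquad h(V)=\tfrac32 . \tag{1.1}$$

Tildes denote right-movers. This vertex reproduces the four-graviton amplitude [4], and its coefficient has recently been derived from the gauge theory [5].

Much less is known about higher orders, where light-cone superstrings need contact terms [6,7]. Dijkgraaf and Motl [8] showed that an operator of dimension $d$ joining $w$ strands comes with a factor $N^{w+1-d}$. They called it $N$-marginal when $d=w+1$. They proposed that each $\mathbb Z_w$ sector has exactly one $N$-marginal supersymmetric $Spin(8)$ singlet, identified it with the contact term of order $g_s^{w-1}$, and asked for its coefficient. Moriyama [9] set out to test the proposal with the supersymmetry algebra, and left the question open. In the RNS formalism, dimensional regularization gives the correct tree amplitudes without contact terms [10]. Reference [5] alludes to further constraints on the deformations, and related work is announced in [11]. We have not seen that work and cannot compare with it.

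A supersymmetric operator can be added to the action with any coefficient. If the proposal of [8] were right, supersymmetry would therefore leave a new constant undetermined at each order.

In section 2 we find all the supersymmetric operators. In section 3 we deduce that the smallest dimension in the $\mathbb Z_w$ sector is

$$d_{\min}(w)=\begin{cases}3,& w=2,\\ w+8,& w\ge4\ \text{even},\\ w+8-1/w,& w\ge3\ \text{odd}.\end{cases} \tag{1.2}$$

The infinite family of [8] thus reduces to its first member. Section 4 applies this to the contact terms.

Our method adapts the pure spinor techniques developed for maximally supersymmetric Yang–Mills theory by Movshev and Schwarz [12] and by Chang, Lin, Wang and Yin [13]. The relation between one-dimensional supermultiplets and sheaves on a quadric is discussed in [14].

### 1.1 Twisted sectors and supercharges

Let $g\in S_N$ have $\ell$ cycles, fixed points included, and put $n=N-\ell$. A cycle of length $w$ carries left-moving oscillators

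$$[\alpha^i_m,\alpha^j_{m'}]=m\,\delta^{ij}\delta_{m+m'},\qquad \{\theta^a_r,\theta^b_{r'}\}=\delta^{ab}\delta_{r+r'},\qquad m\in\tfrac1w\mathbb Z,\quad r\in\tfrac12+\tfrac1w\mathbb Z .$$

Its ground states have weight [8]

$$h_0(w)=\tfrac w2\quad(w\text{ even}),\qquad h_0(w)=\tfrac12\left(w-\tfrac1w\right)\quad(w\text{ odd}). \tag{1.3}$$

For even $w$ they are spin fields $\Sigma^i,\Sigma^{\dot a}$ in ${\bf 8_v}\oplus{\bf 8_c}$, multiplied by a bosonic twist field. For odd $w$ the ground state is a singlet.

We set $\alpha_0=0$ on every cycle, so our operators contain no undifferentiated $x^i$. For an operator that involves only the $w$ strands of one cycle, this is simply transverse translation invariance.

Let $M=M_g$ be the left-moving Fock space and $M_h$ its subspace of weight $h$. The local operators of the sector are the elements of $M\otimes\tilde M$ that are invariant under the centralizer of $g$. All maps in our argument commute with the centralizer, so this projection can be made at the end.

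The supercharges and the derivative $P=L_{-1}$ obey

$$G^{\dot a}=\sum_{\rm cycles}\sum_m\gamma^i_{a\dot a}\,\alpha^i_m\theta^a_{-1/2-m},\qquad \{G^{\dot a},G^{\dot b}\}=2\delta^{\dot a\dot b}P . \tag{1.4}$$

Since $\|P\Phi\|^2\ge2h\|\Phi\|^2$, the map $P$ is injective on states of positive weight. The only other state is the untwisted vacuum, which is a direct summand and which we discard. The right-movers are treated identically, with ${\bf 8_s}\leftrightarrow{\bf 8_c}$ for type IIA.

### 1.2 F-terms and D-terms

We call an operator supersymmetric if all its variations under $G$ and $\tilde G$ are total derivatives. Operators modulo total derivatives form the space $K\otimes\tilde K$, where $K=M/PM$. On $K$ the supercharges anticommute. The supersymmetric operators modulo total derivatives are therefore

$$I(M)\otimes I(\tilde M),\qquad I(M)=\{v\in K:\ G^{\dot a}v=0\ \text{for all }\dot a\}. \tag{1.5}$$

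The obvious elements of $I(M)$ are the D-terms $G^8\Phi$, where $G^8=G^{\dot1}\cdots G^{\dot8}$. The problem is to find the F-terms,

$$F(M)=I(M)/G^8K .$$

To state the answer, let $\mu=(\mu_1\ge\mu_2\ge\mu_3\ge\mu_4\ge0)$ be a Young diagram with $p$ boxes and $\mu_1\le\ell$. Write $\mu'$ for its transpose and $\mathbb S_{\mu'}\mathbb C^\ell$ for the corresponding representation of $GL(\ell)$. Let $U_k(\mu)$ be the $Spin(8)$ representation with highest weight

$$(k+\mu_3+\mu_4)\,\omega_c+(\mu_2-\mu_3)\,\omega_{28}+(\mu_3-\mu_4)\,\omega_v+(\mu_1-\mu_2)\,\omega_s ,$$

where the $\omega$'s are the highest weights of ${\bf 8_c},{\bf 28},{\bf 8_v},{\bf 8_s}$. We will prove that **in every twisted sector**

$$\boxed{\;F(M_g)=\delta_{n,1}\,[\,V\,]_{h=3/2}\ \oplus\ \bigoplus_\mu\Big[\,U_{n-1}(\mu)\otimes\mathbb S_{\mu'}\mathbb C^\ell\,\Big]_{h=n+(p+7)/2}\;} \tag{1.6}$$

The untwisted sector is treated in section 2.4, and the D-terms are counted in section 2.5.

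## 2. The classification of supersymmetric operators

The argument has three steps. We compute the cohomology of a single nilpotent supercharge, let this supercharge vary over a quadric, and apply Bott's theorem.

### 2.1 The cohomology of a null supercharge

Take a nonzero complex $\lambda\in{\bf 8_c}$ with $\lambda^2=0$. Then $Q_\lambda=\lambda^{\dot a}G^{\dot a}$ squares to zero. The matrix $\gamma^i_{a\dot a}\lambda^{\dot a}$ has rank four and selects null four-planes in ${\bf 8_v}$ and ${\bf 8_s}$. We call the second one $S_\lambda$.

In adapted complex bases $a^A,\bar a_A$ and $\psi^A,\bar\psi_A$, with $A=1,\dots,4$, each cycle contributes

$$Q_\lambda=\sum_m\bar a_{A,m}\,\psi^A_{-1/2-m}.$$

The $\psi^A$ span $S_\lambda$, and

$$[Q_\lambda,a^A_{-m}]=m\,\psi^A_{-1/2-m},\qquad \{Q_\lambda,\bar\psi_{A,-r}\}=\bar a_{A,-1/2-r}. \tag{2.1}$$

Let $\Omega$ be the state obtained from the ground state by filling all the modes $\psi_{-r}$ with $0\le r<\frac12$. For even $w$ we start from the ground state annihilated by $\bar\psi_0$. The state $\Omega$ is annihilated by $\psi_r$ for $r>-\frac12$, by $\bar\psi_r$ for $r\ge\frac12$, and by the bosonic modes with $m\ge0$. In particular $Q_\lambda\Omega=0$. Its weight is

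$$h_0(w)+4\sum_{j=1}^{\lfloor w/2\rfloor}\Big(\frac12-\frac jw\Big)=w-1 . \tag{2.2}$$

The line through $\lambda$ is preserved by $U(1)\times SU(4)$, and $\Omega$ is an $SU(4)$ singlet. Give $\lambda$ charge $1$, so that $\psi$ has charge $\frac12$. For odd $w$ the charge of $\Omega$ is $2\lfloor w/2\rfloor=w-1$. For even $w$ the initial ground state has charge $-1$, and the total is again $w-1$. This is the familiar chiral primary of a twisted sector [15].

The Fock space is freely generated from $\Omega$ by

$$a_{-m},\ \bar a_{-m}\ \ (m>0),\qquad \psi_{-r}\ \ (r\ge\tfrac12),\qquad \bar\psi_{-r}\ \ (r>-\tfrac12).$$

Equation (2.1) arranges all these generators into doublets, except for $\psi_{-1/2}$. The number operator of the doublets is $Q_\lambda$-exact, so they drop out of the cohomology. Multiplying over the cycles, we obtain

$$H(M,Q_\lambda)=\bigoplus_p\Big[(\mathbb C\lambda)^{\otimes n}\otimes\Lambda^p(S_\lambda\otimes\mathbb C^\ell)\Big]_{h=n+p/2}. \tag{2.3}$$

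Each summand has a single $U(1)$ charge, so the unipotent part of the complex stabilizer of $\mathbb C\lambda$ acts trivially on it. Hence (2.3) holds equivariantly for the whole stabilizer.

### 2.2 From null supercharges to F-terms

Let $\mathcal R_j$ be the space of polynomials of degree $j$ in $\lambda$, modulo $\lambda^2$. For fixed $h$ consider the complex

$$C^j=M_{h-1+j/2}\otimes\mathcal R_j,\qquad j\ge0,$$

with differential $Q=\lambda\cdot G$. We claim that

$$H^0(C)=0,\qquad H^1(C)=I(M)_h . \tag{2.4}$$

The first statement holds because $G\Phi=0$ implies $P\Phi=0$.

For the second, suppose that $G^{\dot a}v=PO^{\dot a}$. Apply $G^{\dot b}$, symmetrize, and cancel $P$. This gives

$$G^{\dot a}O^{\dot b}+G^{\dot b}O^{\dot a}=2\delta^{\dot a\dot b}v , \tag{2.5}$$

so $\lambda\cdot O$ is a cocycle. Conversely, a cocycle satisfies $Q(\lambda\cdot O)=\lambda^2v$ for a unique $v$ when $\lambda$ is unconstrained. A second application of $Q$ gives $G^{\dot a}v=PO^{\dot a}$. Finally, $v=P\Phi$ if and only if $O^{\dot a}=G^{\dot a}\Phi$. This proves (2.4).

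Now let $X\subset\mathbb P^7$ be the six-dimensional quadric $\lambda^2=0$. On $X$ we have the complex of vector bundles

$$\mathcal E^j=M_{h-1+j/2}\otimes\mathcal O(j),\qquad j\in\mathbb Z ,$$

with the same differential. It is bounded below and each term has finite rank, so both spectral sequences for its hypercohomology $\mathbb H^\bullet$ converge.

The only nonzero cohomology groups of the line bundles are

$$H^0(X,\mathcal O(j))=\mathcal R_j\quad(j\ge0),\qquad H^6(X,\mathcal O(-6-k))=\mathcal R_k^*\quad(k\ge0).$$

The first spectral sequence therefore has two rows. One is $C$. The other is the complex

$$B_k=M_{h-4-k/2}\otimes\mathcal R^*_k ,$$

where $B_k$ has total degree $-k$ and $H_0(B)=(M/GM)_{h-4}$. The only differential between the rows is $d_7:H_k(B)\to H^{1-k}(C)$. Using (2.4), we find

$$\mathbb H^{-k}=H_k(B)\qquad(k\ge1) \tag{2.6}$$

and the exact sequence

$$0\to\mathbb H^0\to(M/GM)_{h-4}\xrightarrow{\ d_7\ }I(M)_h\to\mathbb H^1\to0 . \tag{2.7}$$

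To identify $d_7$, apply the same construction to the free module $\mathcal A$ of the algebra (1.4) on one generator of weight $h-4$. A Poincaré–Birkhoff–Witt basis with $Q_\lambda$ placed first shows that $Q_\lambda$ has no cohomology on $\mathcal A$. Hence $\mathbb H^\bullet=0$ and $d_7$ is an isomorphism.

The quotient $\mathcal A/P\mathcal A$ is an exterior algebra, so $I(\mathcal A)$ is spanned by $G^8$. Thus $d_7$ sends the generator to $\kappa G^8$ with $\kappa\ne0$. Every $\Phi\in M_{h-4}$ is the image of the generator under a module map $\mathcal A\to M$, and the spectral sequence is natural under such maps. We conclude that $d_7\Phi=\kappa G^8\Phi$, and therefore

$$F(M)_h=\mathbb H^1 . \tag{2.8}$$

This already disposes of states with fixed nonzero real momenta. For these, $Q_\lambda$ contains the extra term $\bar a_{A,0}\psi^A_{-1/2}$. Its coefficient is nonzero because a real vector cannot lie in a null plane. This term removes all the cohomology (2.3), so there are no F-terms.

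### 2.3 Bott's theorem and the twisted sectors

The second spectral sequence starts from $H^q(X,\mathcal H^j)$, where $\mathcal H^j$ are the cohomology sheaves of $\mathcal E$. The complexified $Spin(8)$ acts transitively on $X$, so the $\mathcal H^j$ are homogeneous bundles whose fibres are given by (2.3). Writing $S$ for the bundle with fibre $S_\lambda$, we have

$$\mathcal H^j=\bigoplus_{|\mu|=p}\mathcal O(j-n)\otimes\mathbb S_\mu S\otimes\mathbb S_{\mu'}\mathbb C^\ell,\qquad h=n+1+\frac{p-j}2 . \tag{2.9}$$

The differential $d_r$, for $r\ge2$, raises $q$ by $r$ and lowers $p$ by $r-1$.

We use an orthonormal basis of weights in which

$$\omega_c=(1,0,0,0),\quad\omega_s=\tfrac12(1,1,1,1),\quad\omega_v=\tfrac12(1,1,1,-1),\quad\rho=(3,2,1,0).$$

The bundle $\mathcal O(1)$ has weight $(1;0,0,0)$. The weights of $S$ are the four weights of ${\bf 8_s}$ with first entry $-\frac12$. Hence $\mathcal O(j-n)\otimes\mathbb S_\mu S$ is irreducible, with highest weight

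$$l=\big(j-n-\tfrac p2;\ b_1,b_2,b_3\big),$$

$$b_1=\tfrac{\mu_1+\mu_2-\mu_3-\mu_4}2,\qquad b_2=\tfrac{\mu_1-\mu_2+\mu_3-\mu_4}2,\qquad b_3=\tfrac{-\mu_1+\mu_2+\mu_3-\mu_4}2 .$$

Bott's theorem [16] states that such a bundle has no cohomology if $l+\rho$ is orthogonal to a root. Otherwise it has cohomology in a single degree $q$, the number of positive roots whose product with $l+\rho$ is negative. This cohomology is the irreducible representation with highest weight $\varpi(l+\rho)-\rho$, where $\varpi$ is the Weyl element that makes $l+\rho$ dominant.

Only the six roots $e_1\pm e_k$ can give a zero or negative product. They compare the first entry of $l+\rho$ with plus or minus the other three. Add $p/2$ to all these numbers, and let $m=q+j$ denote the total degree. The rule then becomes the following. The number

$$\xi=m-n+3-q$$

must differ from all six numbers

$$\mu_1+\mu_2+2,\quad\mu_1+\mu_3+1,\quad\mu_2+\mu_3,\quad\mu_1+\mu_4,\quad\mu_2+\mu_4-1,\quad\mu_3+\mu_4-2, \tag{2.10}$$

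and exactly $q$ of them must exceed it. The list is decreasing, apart from the order of its two middle entries. Once sorted, it is bounded below entry by entry by $(2,1,0,0,-1,-2)$.

Take $n\ge1$ and $m\le1$. There are three cases.

* **$q=3,4,5$.** The $(q+1)$-st number is at least $3-q$, and $\xi$ must exceed it. This requires $m>n$, which is impossible.

* **$q=0,1,2$.** The $(q+1)$-st number is at least $2-q$. So we need $m=n=1$ and equality in this bound, which forces $\mu=0$. For $q=1,2$, the number $\xi=3-q$ then occurs in the list and there is no cohomology. For $q=0$ we obtain one singlet at $h=\frac32$. It is the DVV field $V$, whose partner in (2.5) is the ground state $O^{\dot a}\propto\sigma\Sigma^{\dot a}$.

* **$q=6$.** The condition $m-n-3<\mu_3+\mu_4-2$ holds for every $\mu$. Put $m=1-k$. The Weyl element reverses the signs of the first and last entries of $l+\rho$. The resulting highest weight is $(n-1+k+\frac p2,\,b_1,b_2,-b_3)$, which is that of $U_{n-1+k}(\mu)$.

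None of these classes is affected by a differential. A class with $q=6$ cannot emit one. It could only be hit from $q\le4$ and $m\le0$, where there are no classes. The DVV class has $q=p=0$, so it can neither emit nor receive a differential.

Collecting all values of $h$, we have shown that for $k\ge0$

$$\mathbb H^{1-k}=\delta_{k,0}\,\delta_{n,1}[\,V\,]_{h=3/2}\ \oplus\ \bigoplus_\mu\Big[U_{n-1+k}(\mu)\otimes\mathbb S_{\mu'}\mathbb C^\ell\Big]_{h=n+(p+7+k)/2}. \tag{2.11}$$

The case $k=0$, together with (2.8), proves (1.6).

### 2.4 The untwisted sector

For $n=0$ the supercharges preserve the number of oscillators, which equals $p$ on the cohomology. All the differentials $d_r$ with $r\ge2$ change $p$, so they vanish.

It remains to apply the rule (2.10) with $m=1$, $\xi=4-q$ and $\mu\ne0$. The case $q=2$ would need $\mu_1+\mu_3\ge2$, $\mu_1\le1$ and $\mu_2+\mu_3\le1$. The case $q=4$ would need $\mu_2=0$ and $\mu_2+\mu_3>0$. Both are impossible. The other cases give the following F-terms, each tensored with $\mathbb S_{\mu'}\mathbb C^N$.

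| $q$ | diagram $\mu$ | weight $h$ | $Spin(8)$ highest weight |
|---|---|---|---|
| 0 | $(1)$ | $1$ | $\omega_v$ |
| 1 | $(1,1)$ | $2$ | $0$ |
| 3 | $(p)$, $p\ge2$ | $2+p/2$ | $(p-2)\,\omega_s$ |
| 5 | $(\mu_1,\mu_2)$, $\mu_2\ge1$ | $3+p/2$ | $(\mu_2-1)\,\omega_{28}+(\mu_1-\mu_2)\,\omega_s$ |
| 6 | $\mu_3\ge1$ | $(p+7)/2$ | that of $U_{-1}(\mu)$ |

The first two rows are the currents $\partial x^i_I$ and the supersymmetric completions of $\partial x_I\cdot\partial x_J$, as expected.

### 2.5 Counting all supersymmetric operators

The D-terms can be counted as well. By (2.6) and (2.7), the character of $I(M)_h$ equals the Euler characteristic of $B$ plus $\sum_{k\ge0}(-1)^k\,\mathrm{ch}\,\mathbb H^{1-k}$.

For $\mathsf r\in Spin(8)$ let $Z_g=\mathrm{Tr}_M(s^{2L_0}\mathsf r)$ be the free partition function. In any twisted sector we obtain

$$\begin{aligned}\sum_h s^{2h}\,\mathrm{ch}\,I(M)_h={}&\delta_{n,1}\,s^3+\frac{s^8(1-s^2)\,Z_g}{\det_{\bf 8_c}(1+s\,\mathsf r)}\\&+\sum_\mu\sum_{k\ge0}(-1)^k s^{2n+p+7+k}\,\dim\big(\mathbb S_{\mu'}\mathbb C^\ell\big)\ \mathrm{ch}\,U_{n-1+k}(\mu).\end{aligned} \tag{2.12}$$

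As a check, keep only the relative fields of a transposition, which amounts to $n=1$ and $\ell=0$. Then $Z=s^2({\bf 8_v}+{\bf 8_c})(1+{\bf 8_v}s+\dots)$. The negative terms in (2.12) cancel and leave

$$s^3+s^9+{\bf 8_v}\,s^{10}+{\bf 35_v}\,s^{11}+\dots$$

The last two terms are $G^8$ acting on $\sigma\Sigma^i$ and on the traceless part of $\tau^{(i}\Sigma^{j)}$.

## 3. Twist fields in the large $N$ limit

### 3.1 The least irrelevant $\mathbb Z_w$ twist field

Consider a single cycle of length $w\ge3$, so that $n=w-1$. The D-terms have $h\ge h_0+4$. By (1.6) the F-terms have $h\ge w+\frac52$, which is larger than $h_0+4$. Therefore

$$I(M)_h=0\qquad\text{for }h<h_0(w)+4 . \tag{3.1}$$

This bound is attained. By (2.11), the kernel $\mathbb H^0$ in (2.7) vanishes for $h-4<w-1$. Since $h_0<w-1$, the map $G^8$ is injective on the ground states.

Now apply $G^8\tilde G^8$ to the unique ground state for odd $w$, or to the ground state $\Sigma^i\tilde\Sigma^i$ for even $w$. The result is a nonzero, level-matched $Spin(8)$ singlet of dimension $2h_0+8$. This proves (1.2). The lower bound assumes neither $Spin(8)$ invariance nor worldsheet rotation invariance.

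By the scaling rule of [8], every supersymmetric $\mathbb Z_w$ twist field with $w\ge3$ is thus suppressed by at least $N^{-7}$ for even $w$, and by at least $N^{-7+1/w}$ for odd $w$.

### 3.2 Why the dimension $w+1$ fails

There is an elementary way to see that no $N$-marginal scalar exists for $w\ge3$. Such an operator would need an element $v\in I(M)$ of weight $(w+1)/2$. Its partner $O^{\dot a}$ in (2.5) would have weight $w/2$, and $\lambda\cdot O$ would be $Q_\lambda$-closed for every null $\lambda$.

By (2.3) there is no cohomology below weight $w-1$, and $w/2<w-1$. So $\lambda\cdot O$ is exact. But there are no states of weight $(w-1)/2$, because this is less than $h_0$. Hence $O^{\dot a}=0$ and $v=0$. The case $w=2$ escapes because it is the only solution of $w/2=w-1$.

The operators of [8] have the form $G^{\dot a}\tilde G^b\mathcal O^{\dot ab}$. They are nonzero: their left-moving part contains $\alpha^i_{-1/2}\Sigma^i$ for even $w$ and $\alpha^i_{-(w+1)/2w}|0\rangle$ for odd $w$. They are not total derivatives, since their weights lie below $h_0+1$. It follows that they are not supersymmetric for $w\ge3$. Being a descendant is not sufficient, because (2.5) also requires the traceless symmetric part of $G^{\dot a}O^{\dot b}$ to vanish.

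### 3.3 The next coupling at finite $N$

Every twisted sector has ground-state weight at least $1$, so all its D-terms have $h\ge5$. By (1.6) there are just two F-terms with $h<5$, both singlets in the sector of one transposition. One is $V$. The other has $h=\frac92$, and we claim that it is

$$W=\epsilon^{\dot a_1\dots\dot a_8}\,G^{\dot a_1}\cdots G^{\dot a_7}\big(\sigma\Sigma^{\dot a_8}\big). \tag{3.2}$$

Indeed, the ${\bf 28}$ given by $G^{[\dot a}(\sigma\Sigma^{\dot b]})\propto\gamma^{ij}_{\dot a\dot b}\tau^i\Sigma^j$ is nonzero in $K$. Acting on it with supercharges must eventually produce a nonzero element of $I(M)$. This element cannot have weight $5$, because (2.11) with $k=1$ gives $G^8(\sigma\Sigma^{\dot a})=0$ in $K$. It cannot be $V$, which is not in the ${\bf 28}$. It is therefore the singlet of weight $\frac92$, and (3.2) is the only singlet that can be formed at this weight.

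To summarize, **the only twisted supersymmetric scalars of dimension below ten are $V\tilde V$ and $W\tilde W$**, with dimensions $3$ and $9$. Within our class of operators, the strong coupling expansion of the gauge theory has no new twisted Wilson coefficient between the orders $1/g_{\rm YM}$ and $1/g_{\rm YM}^7$.

## 4. Contact terms

Contact terms are still needed, since a cutoff on colliding vertices breaks supersymmetry. We consider those studied in [8], which arise at order $g_s^{w-1}$ when $w-1$ transpositions combine into a $w$-cycle.

With a cutoff $\epsilon$, an operator of dimension $d$ enters at this order with coefficient $\epsilon^{d-w-1}$, up to logarithms. The contact term $\mathcal C_w$ is thus a combination of $\mathbb Z_w$ twist fields with $d\le w+1$. Subcollisions produce only lower terms of the same kind.

### 4.1 Uniqueness and the absence of anomalies

Suppose that two choices of contact terms preserve supersymmetry with the same cutoff and agree below order $g_s^{w-1}$. Their difference enters the Ward identity linearly at this order, so it is a supersymmetric operator with $d\le w+1$. By (3.1) it is a total derivative. By induction on $w$, **supersymmetry leaves no free coefficient in any $\mathcal C_w$ with $w\ge3$**.

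For existence we use the standard locality assumption of renormalization theory [17], which we do not prove here. It says that, once the lower orders are supersymmetric, the Ward identities at the next order are violated by integrals of local operators $\Delta^{\dot a},\tilde\Delta^b$. These have dimension at most $w+\frac32$ and obey the Wess–Zumino conditions

$$(\lambda\cdot G+\tilde\lambda\cdot\tilde G)\,(\lambda\cdot\Delta+\tilde\lambda\cdot\tilde\Delta)=0\qquad\text{in }K\otimes\tilde K , \tag{4.1}$$

for unconstrained $\lambda,\tilde\lambda$.

We claim that every solution of (4.1) of dimension below $2h_0+4$ has the form

$$\Delta^{\dot a}=-G^{\dot a}\mathcal C_w,\qquad \tilde\Delta^b=-\tilde G^b\mathcal C_w . \tag{4.2}$$

The obstruction lies in the first cohomology of the tensor product of the complexes $K\otimes\mathbb C[\lambda]$ and $\tilde K\otimes\mathbb C[\tilde\lambda]$. By the Künneth formula this is $(H^0\otimes\tilde H^1)\oplus(H^1\otimes\tilde H^0)$. Now $H^0=I(M)$ starts at weight $h_0+4$, and the operators in $H^1$ have weight at least $h_0$. The same holds for the right-movers. A nontrivial class therefore has dimension at least $2h_0+4$, which proves the claim.

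Since $2h_0+4\ge w+\frac{11}3>w+\frac32$, no anomaly is possible. Under the locality assumption, $\mathcal C_w$ exists for every $w$ and is the unique solution of the finite linear system (4.2). By uniqueness, it is invariant under $Spin(8)$ and worldsheet rotations whenever the cutoff is.

### 4.2 Collisions of many vertices

The classification also constrains the products of vertices, without any assumption about renormalization. When $w-1$ transpositions multiply to a $w$-cycle, the covering surface is a sphere with a single point above infinity. The product of the vertices then splits into a holomorphic and an antiholomorphic factor. The holomorphic factor is

$$\Psi=V(z_1)\cdots V(z_{w-1})|0\rangle .$$

Its component of weight $h$ is homogeneous of degree $h-\frac32(w-1)$. From $G^{\dot a}V=PO^{\dot a}$ we have

$$G^{\dot a}\Psi=\sum_i\partial_i\Psi^{\dot a}_i , \tag{4.3}$$

where $\Psi^{\dot a}_i$ is obtained by replacing $V(z_i)$ with $\pm O^{\dot a}(z_i)$.

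Set $z_{w-1}=0$, and pass to a cover of the configuration space on which these functions are single-valued. We claim that for $w\ge3$ and every closed $(w-2)$-cycle $\Gamma$,

$$\oint_\Gamma\Psi\;dz_1\cdots dz_{w-2}=0 . \tag{4.4}$$

Rescaling $\Gamma$ does not change the period, so only the component of weight $(w+1)/2$ can contribute. Translation covariance gives $\partial_{w-1}=P-\sum_{i<w-1}\partial_i$. By (4.3), the variation of the period under $G^{\dot a}$ therefore lies in $PM$. By (3.1) the period itself lies in $PM$. But $PM$ starts at weight $h_0+1>(w+1)/2$, so the period vanishes.

Hence every weight component of the chiral product is an exact form in the relative positions, at all orders. This agrees with the view of contact terms as boundary terms in moduli space [7].

### 4.3 An example: the $\mathbb Z_3$ contact term

The $\mathbb Z_3$ ground state $\sigma_3$ has weight $\frac43$. The product of two $V$'s contains only singlets of the left-moving $Spin(8)$. A singlet has an even number of fermionic oscillators, so its weight lies in $\frac43+\frac13\mathbb Z$.

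At weight $\frac53$ the states form ${\bf 8_v}\oplus{\bf 28}$ and contain no singlet. At weight $2$ there are singlets, but they would multiply $1/z$, so their coefficient vanishes by (4.4). Thus

$$\Psi(z)=V_{(12)}(z)\,V_{(23)}(0)=C\,z^{-5/3}\big(\sigma_3+O(z)\big), \tag{4.5}$$

where $C$ is the OPE coefficient. The term proportional to $|z|^{-2}$ in the product of two DVV vertices, which was expected in [8] to generate a $\mathbb Z_3$ coupling logarithmically, is absent.

This cancellation can be checked independently on the cover $z=t^3-3u^2t$, whose branch points are separated by $4u^3$. By triality, $V$ lifts to the $\mathcal N=1$ supercurrent $T_F$ of the eight transverse superfields. Its OPE gives

$$T_F(u)\,T_F(-u)\propto1+\frac{12}c\,u^2L_{-2}+\dots$$

The change to the local coordinate $z^{1/3}=t-u^2/t+\dots$ at infinity acts as $1-u^2L_{-2}+\dots$. The term of weight two is therefore proportional to $12/c-1$, which vanishes for the actual value $c=12$.

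Now impose the cutoff $|z|>\epsilon$. Summing over the three pairs of transpositions with the same product lets $z$ run over a threefold cover. The angular integral then keeps only equal powers of $z$ and $\bar z$. By (4.5), the only divergence for each pair is

$$\int_{|z|>\epsilon}d^2z\ \Psi\tilde\Psi=\frac{3\pi}2\,C\tilde C\,\epsilon^{-4/3}\,\sigma_3\tilde\sigma_3+\text{finite}, \tag{4.6}$$

where $d^2z$ is the area element.

It remains to check that subtracting this term restores supersymmetry. By (4.3), $G^{\dot a}\Psi=\partial_zf^{\dot a}$ modulo $PM$, where $f^{\dot a}$ is a series in powers of $z$. The variation of the integral is then a boundary term proportional to

$$\oint_{|z|=\epsilon}d\bar z\ f^{\dot a}\,\tilde\Psi .$$

A term $z^a\bar z^b$ in the integrand contributes only if $a=b+1$, and it then scales as $\epsilon^{2b+2}$. By (4.5), either $b=-\frac53$ or $b\ge-\frac23$. The first case is exactly the variation of the divergent term in (4.6). The other terms vanish as $\epsilon\to0$. A finite violation would need $b=-1$, which does not occur. The same argument applies to $\tilde G$.

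With this cutoff, the $\mathbb Z_3$ contact term is therefore precisely the subtraction of the power divergence (4.6). The coefficient of every $N$-marginal $\mathbb Z_3$ twist field is zero. This derivation does not use the locality assumption of section 4.1.

## 5. Conclusions and outlook

The supersymmetric twist fields of matrix string theory are the D-terms together with the F-terms (1.6), and they are counted by (2.12). Among the twist fields of a single cycle, only the DVV vertex survives the large $N$ limit. The higher $\mathbb Z_w$ terms of order $g_s^{w-1}$ are counterterms, fixed completely by this vertex and the cutoff.

The classification, the dimensions (1.2), the uniqueness of these contact terms, the vanishing of the periods (4.4) and the $\mathbb Z_3$ result follow from the free-field algebra. The existence of $\mathcal C_w$ for $w\ge4$ relies in addition on the locality of the Ward identities.

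Several questions remain open:

* Collisions that close a loop, such as two copies of the same transposition, involve an integral over relative transverse momenta. We showed that there are no F-terms at fixed nonzero momentum, but we did not classify superpositions that are singular at zero momentum.
* A well-chosen cutoff may give a closed formula for all the $\mathcal C_w$.
* Since supersymmetry already fixes the $\mathcal C_w$, the Lorentz generators $J^{-i}$ impose conditions with no adjustable parameter in these sectors. It would be useful to verify them at all orders.
* The F-term $W\tilde W$ may have a protected coefficient, computable by an extension of the method of [5].

## References

[1] T. Banks, W. Fischler, S. H. Shenker and L. Susskind, *M theory as a matrix model: a conjecture*, hep-th/9610043.

[2] L. Motl, *Proposals on nonperturbative superstring interactions*, hep-th/9701025; T. Banks and N. Seiberg, *Strings from matrices*, hep-th/9702187.

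[3] R. Dijkgraaf, E. Verlinde and H. Verlinde, *Matrix string theory*, hep-th/9703030.

[4] G. E. Arutyunov and S. A. Frolov, *Four graviton scattering amplitude from $S^N\mathbb R^8$ supersymmetric orbifold sigma model*, hep-th/9712061.

[5] K. Bajaj, *Wilson coefficients from a non-renormalization theorem in 2D SYM*, arXiv:2605.27359.

[6] J. Greensite and F. R. Klinkhamer, Nucl. Phys. B **281** (1987) 269; Nucl. Phys. B **291** (1987) 557.

[7] M. B. Green and N. Seiberg, *Contact interactions in superstring theory*, Nucl. Phys. B **299** (1988) 559.

[8] R. Dijkgraaf and L. Motl, *Matrix string theory, contact terms, and superstring field theory*, hep-th/0309238.

[9] S. Moriyama, *Comments on supersymmetry algebra and contact term in matrix string theory*, hep-th/0405091.

[10] Y. Baba, N. Ishibashi and K. Murakami, *Light-cone gauge superstring field theory and dimensional regularization* I and II, arXiv:0906.3577 and arXiv:0912.4811.

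[11] M. Cho, B. Gabai, J. Scheinpflug and X. Yin, *On the flux sectors of matrix string theory*, arXiv:2601.03336.

[12] M. Movshev and A. Schwarz, *Supersymmetric deformations of maximally supersymmetric gauge theories*, arXiv:0910.0620.

[13] C.-M. Chang, Y.-H. Lin, Y. Wang and X. Yin, *Deformations with maximal supersymmetries, part 1: on-shell formulation*, arXiv:1403.0545.

[14] R. Eager, S. Noja, R. Senghaas and J. Walcher, *Adinkras and pure spinors*, arXiv:2404.07167.

[15] E. Zaslow, *Topological orbifold models and quantum cohomology rings*, hep-th/9211119; O. Lunin and S. D. Mathur, *Three-point functions for $M^N/S^N$ orbifolds with $\mathcal N=4$ supersymmetry*, hep-th/0103169.

[16] R. Bott, *Homogeneous vector bundles*, Ann. of Math. **66** (1957) 203.

[17] O. Piguet and S. P. Sorella, *Algebraic Renormalization*, Springer, 1995.
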